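\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\frob}{\operatorname{Frob}}

\begin{document}
\title{A short proof of the Koo--Stein--Wiese theorem on fields generated by a Hecke eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koo, Stein and Wiese proved that, for a non-CM newform $f$ of weight at
least~$2$ and character~$\chi$, the number $a_p(f)^2/\chi(p)$ generates the
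fixed field of the inner twists for a set of primes~$p$ of density~$1$.
We give a proof that needs no large image theorem, no algebraic groups and no
$\ell$-adic analytic geometry. All it uses about the image of the Galois
representations of~$f$ is that they stay irreducible on open subgroups.
The rest is linear algebra, Chebotarev's theorem and an average over eight
translates of one set.
\end{abstract}

\section{Statement of the results}\label{secone}

The purpose of this note is to give a simple proof of the following result,
which is the main theorem of~\cite{KSW}. Throughout, density means natural
density, and $\Qbar$ is the algebraic closure of $\QQ$ in~$\CC$.

\begin{thm}[Koo, Stein, Wiese]\label{main}
Suppose that $f$ is a newform without complex multiplication (CM), with weight
$k \ge 2$, level~$N$, character~$\chi$ and Fourier coefficients~$a_n$.
For $n$ prime to~$N$ write $b_n = a_n^2/\chi(n)$, and put
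$$E_f = \QQ(a_n : (n,N)=1), \qquad F_f = \QQ(b_n : (n,N)=1).$$
Then the primes $p \nmid N$ with $\QQ(b_p) = F_f$ have density~$1$.
\end{thm}

Recall that $E_f$ is a number field. It contains the values of~$\chi$, because
$\chi(p)p^{k-1} = a_p^2 - a_{p^2}$, and so it contains~$F_f$. The field $F_f$ is
known to be the fixed field of the inner twists of~$f$, but our proof does not
use this. The same proof gives a companion statement, also found
in~\cite{KSW}.

\begin{cor}\label{cor}
The primes $p \nmid N$ with $F_f \subseteq \QQ(a_p)$ have density~$1$.
In particular, if $F_f = E_f$ (the case without nontrivial inner twists), then
$a_p$ generates $E_f$ for a set of primes of density~$1$.
\end{cor}

The idea is as follows. If $b_p$ does not generate~$F_f$, then
$\sigma(a_p) = \zeta a_p$ for an embedding $\sigma$ that is nontrivial on~$F_f$
and a root of unity~$\zeta$, both taken from finite lists. This is a
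\emph{linear} condition on a pair of $2 \times 2$ Frobenius matrices. Such pairs
lie in a space of dimension~$8$, and a hyperplane contains at most $7$ members
of a basis. From this we deduce that the Haar measure $\delta$ of the set of
Galois elements satisfying the condition obeys $8\delta \le 7\delta$.

\medskip

The literature offers two routes to Theorem~\ref{main}. The proof in~\cite{KSW}
starts from Ribet's determination of the image of the mod~$\ell$ representations
for almost all~$\ell$ \cite{Rib85}, in which the residue fields of $F_f$ already
appear. It then uses the classification of the finite subgroups of $\PGL_2$,
counts conjugacy classes, and lets $\ell$ tend to infinity. The recent extension
to Hilbert modular forms by Kumar and Shit~\cite{KS} proceeds in the same way.

The second route, which is the closest to ours, is to compare $f$ with its Galois
conjugates by means of a theorem of Rajan \cite[Thm.~1.1(a)]{Raj04}: if $f$ has
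no CM, $f'$ is another newform of weight at least~$2$, and
$a_p(f)^m = a_p(f')^m$ on a set of positive upper density, then $f'$ is a twist
of~$f$. The case $m=1$ is in~\cite{Raj98}, and the case $m=2$ is due to
Ramakrishnan~\cite{Ram}. Theorem~\ref{main} follows quickly, but the work then
lies in the proof of Rajan's theorem. That proof uses the fact that the
$\ell$-adic image is Zariski dense in~$\GL_2$, the components of the Zariski
closure for the product of two representations, Serre's density theorem for
$\ell$-adic analytic sets~\cite{Serre}, and a maximal compact subgroup after base
change to~$\CC$.

We keep from Rajan's work the use of the product representation and the
standard argument with Schur's lemma in Lemma~\ref{span} (compare
\cite[Lemma~2.1]{Raj04}). The four tools just listed are replaced by Burnside's
theorem and the few lines that prove Proposition~\ref{null}. The use of
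translates there is the classical idea of Steinhaus and Weil; see
\cite[Thm.~2.1]{SAE} for a version in compact groups. The conclusion, that strong
irreducibility makes hyperplanes negligible, has a well-known analogue in
Furstenberg's work on random matrix products~\cite{Fur}. The only novelty we
claim is the combination of these ideas into a direct proof.

\section{Group theoretic input}\label{sectwo}

Let $G$ be a profinite group and $\mu$ its Haar probability measure, which is
invariant under left and right translation. The letter $H$ always denotes an
open normal subgroup of~$G$. For a closed subset $Z \subseteq G$ we have
\begin{equation}\label{reg}
\mu(Z) = \inf_H \mu(ZH),
\end{equation}
since $\mu$ is outer regular and, by compactness, every open set containing~$Z$
contains some~$ZH$.

Let $K = \Qbar_\ell$. For $x \in \GL_2(K)$ put $t(x) = \tr(x)^2/\det(x)$. This
number does not change when $x$ is conjugated or multiplied by a nonzero scalar.
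In this section $\rho_1, \rho_2 : G \to \GL_2(K)$ are continuous
representations such that
\begin{enumerate}[(i)]
\item $\rho_1$ and $\rho_2$ are irreducible on every open subgroup of~$G$;
\item $t(\rho_1(g_0)) \neq t(\rho_2(g_0))$ for some $g_0 \in G$.
\end{enumerate}
We regard $\rho = (\rho_1,\rho_2)$ as a homomorphism from $G$ to the units of the
$8$-dimensional $K$-algebra $A = M_2(K) \times M_2(K)$.

\begin{lem}\label{span}
For every~$H$, the set $\rho(H)$ spans $A$ over~$K$.
\end{lem}

\begin{proof}
We use Burnside's theorem in the following form \cite[Thm.~3.2.2]{Eti}: if $V_1$
and $V_2$ are non-isomorphic irreducible finite-dimensional representations of a
group over an algebraically closed field, then the group algebra maps onto
$\End(V_1) \times \End(V_2)$. By~(i), it is therefore enough to show that
$\rho_1|_H$ and $\rho_2|_H$ are not isomorphic.

If they are, we may conjugate $\rho_2$ so that $\rho_1 = \rho_2$ on~$H$. As $H$ is
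normal, $\rho_1(g_0hg_0^{-1}) = \rho_2(g_0hg_0^{-1})$ for all $h \in H$. This says
that $\rho_1(g_0)^{-1}\rho_2(g_0)$ commutes with~$\rho_1(H)$. By Schur's lemma it is
a scalar, contradicting~(ii).
\end{proof}

\begin{prop}\label{null}
For every $c \in K$, the closed set
$$Z = \{ g \in G : \tr\rho_2(g) = c \tr\rho_1(g) \}$$
has measure~$0$.
\end{prop}

\begin{proof}
Given~$H$, use Lemma~\ref{span} to choose $h_1,\dots,h_8 \in H$ such that the
$\rho(h_i)$ form a basis of~$A$. For any $g \in G$ the elements
$\rho(gh_i) = \rho(g)\rho(h_i)$ again form a basis, so they do not all lie in the
hyperplane $\{(x_1,x_2) \in A : \tr x_2 = c \tr x_1\}$. In other words, each $g$
belongs to at most seven of the eight sets~$Zh_i^{-1}$. These sets are contained
in $ZH$, and each has measure~$\mu(Z)$. Integrating the sum of their
characteristic functions gives
$$8\,\mu(Z) \le 7\,\mu(ZH).$$
By~\eqref{reg}, taking the infimum over $H$ yields $8\mu(Z) \le 7\mu(Z)$.
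Hence $\mu(Z)=0$.
\end{proof}

\section{Proof}

We need the Galois representations attached to~$f$ and one classical property of
them. That property concerns a single representation and makes no reference to
$F_f$, inner twists or densities. It is the only place where the absence of CM
is used.

\begin{thm}[Deligne, Ribet]\label{galois}
Let $f$ be as in Theorem~\ref{main}, let $\ell$ be any prime and let
$\tau : E_f \to \Qbar_\ell$ be an embedding.
\begin{enumerate}[(a)]
\item There is a continuous representation
$\rho_\tau : \Gal(\Qbar/\QQ) \to \GL_2(\Qbar_\ell)$ which, at every prime
$p \nmid N\ell$, is unramified and satisfies
$$\tr\rho_\tau(\frob_p) = \tau(a_p), \qquad
  \det\rho_\tau(\frob_p) = \tau(\chi(p))\,p^{k-1}.$$
\item The restriction of $\rho_\tau$ to every open subgroup is irreducible.
\end{enumerate}
\end{thm}

\begin{proof}
Part~(a) is Deligne's theorem; see \cite[Thm.~2.1]{Rib77}. By
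\cite[Thm.~2.3]{Rib77}, $\rho_\tau$ is irreducible, hence semisimple on every open
subgroup. If it were reducible on one, that subgroup would have abelian image.
For $k \ge 2$ this happens only when $f$ has CM, by
\cite[Prop.~4.4 and Thm.~4.5]{Rib77}.
\end{proof}

Although we only need the statement, let us recall why (b) is a small step from
the irreducibility of~$\rho_\tau$. A reducible restriction to an open normal
subgroup is a sum of two characters. They are distinct, as the two Hodge--Tate
weights differ by $k-1$. The Galois group then permutes the two eigenlines
transitively, so the trace vanishes outside a subgroup of index~$2$. This means
that $f$ has~CM.

\begin{thm}\label{zero}
Let $f$ be as in Theorem~\ref{main}, and let $\sigma : E_f \to \Qbar$ be an
embedding that is not the identity on~$F_f$. Then, for every $c \in \Qbar$, the
primes $p \nmid N$ with $\sigma(a_p) = c\,a_p$ have density~$0$.
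\end{thm}

\begin{proof}
We first note that $F_f$ is generated by the $b_p$ with $p \nmid N$ prime.
Indeed, fix $s$ with $s^2 = \chi(p)$ and put $u_r = a_{p^r}/s^r$. The Hecke
recursion reads $u_{r+1} = u_1u_r - p^{k-1}u_{r-1}$, with $u_0=1$. So $u_r$ is an
integer polynomial in~$u_1$, even or odd according to the parity of~$r$. Hence
$b_{p^r} = u_r^2$ lies in $\ZZ[u_1^2] = \ZZ[b_p]$, and the claim follows because
$n \mapsto b_n$ is multiplicative.

We can thus choose a prime $q \nmid N$ with $\sigma(b_q) \ne b_q$. Fix any prime
$\ell \neq q$ and an inclusion $\Qbar \subset \Qbar_\ell$. Let $\rho_1$ and $\rho_2$
be the representations that Theorem~\ref{galois} attaches to the inclusion
of~$E_f$ and to~$\sigma$. They factor through the Galois group $G$ of the maximal
extension of~$\QQ$ unramified at all primes $p \nmid N\ell$. Condition~(i) of
Section~\ref{sectwo} is Theorem~\ref{galois}(b). Condition~(ii) holds because
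$$t(\rho_1(\frob_q)) = \frac{b_q}{q^{k-1}} \neq
  \frac{\sigma(b_q)}{q^{k-1}} = t(\rho_2(\frob_q)).$$

Let $Z$ be the set of Proposition~\ref{null}; it is stable under conjugation.
A prime $p \nmid N\ell$ with $\sigma(a_p) = c\,a_p$ has
$\frob_p \in Z \subseteq ZH$ for every~$H$. By Chebotarev's theorem for the finite
Galois group $G/H$, the primes with $\frob_p \in ZH$ have density
$|ZH/H|/|G/H| = \mu(ZH)$. The upper density of our set is therefore at most
$\inf_H \mu(ZH)$, which is $0$ by~\eqref{reg} and Proposition~\ref{null}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m$ be the order of~$\chi$, and let $p \nmid N$ be a prime with
$\QQ(b_p) \neq F_f$. By Galois theory, some embedding $\sigma : E_f \to \Qbar$
fixes $b_p$ without being the identity on~$F_f$. It also fixes
$b_p^m = a_p^{2m}$, so $\sigma(a_p) = \zeta a_p$ for some $\zeta$ with
$\zeta^{2m}=1$ (take $\zeta=1$ if $a_p=0$). There are finitely many such pairs
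$(\sigma,\zeta)$, and by Theorem~\ref{zero} each accounts for a set of primes of
density~$0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $F_f \not\subseteq \QQ(a_p)$, one of the finitely many embeddings of $E_f$ fixes
$a_p$ without being the identity on~$F_f$. Apply Theorem~\ref{zero} with $c=1$.
\end{proof}

\begin{thebibliography}{KSW08}

\bibitem[E+11]{Eti}
P.~Etingof, O.~Golberg, S.~Hensel, T.~Liu, A.~Schwendner, D.~Vaintrob and
E.~Yudovina, \emph{Introduction to Representation Theory}, Student Mathematical
Library 59, Amer. Math. Soc., 2011.

\bibitem[F63]{Fur}
H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc.
108 (1963), 377--428.

\bibitem[KSW08]{KSW}
K.~T.-L. Koo, W.~Stein and G.~Wiese, \emph{On the generation of the coefficient
field of a newform by a single Hecke eigenvalue}, J. Th\'eor. Nombres Bordeaux
20 (2008), no.~2, 373--384.

\bibitem[KS26]{KS}
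N.~Kumar and D.~Shit, \emph{On generation of the coefficient field of a primitive
HMF by a single Fourier coefficient: An application of Nekov\'a\v{r}'s Theorem},
arXiv:2611.26934.

\bibitem[Raj98]{Raj98}
C.~S. Rajan, \emph{On strong multiplicity one for $l$-adic representations},
Internat. Math. Res. Notices 1998, no.~3, 161--172.

\bibitem[Raj04]{Raj04}
C.~S. Rajan, \emph{Recovering modular forms and representations from tensor and
symmetric powers}, arXiv:math/0410387.

\bibitem[Ram00]{Ram}
D.~Ramakrishnan, \emph{Recovering modular forms from squares}, appendix to
W.~Duke and E.~Kowalski, \emph{A problem of Linnik for elliptic curves and
mean-value estimates for automorphic representations}, Invent. Math. 139 (2000),
1--39.

\bibitem[R77]{Rib77}
K.~A. Ribet, \emph{Galois representations attached to eigenforms with
Nebentypus}, in: Modular Functions of One Variable V, Lecture Notes in Math. 601,
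Springer, 1977, 17--51.

\bibitem[R85]{Rib85}
K.~A. Ribet, \emph{On $l$-adic representations attached to modular forms. II},
Glasgow Math. J. 27 (1985), 185--194.

\bibitem[S81]{Serre}
J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de
Chebotarev}, Inst. Hautes \'Etudes Sci. Publ. Math. 54 (1981), 323--401.

\bibitem[SAE20]{SAE}
M.~Soleimani Malekan, A.~Abdollahi and M.~Ebrahimi, \emph{Compact groups with many
elements of bounded order}, arXiv:2001.06508.

\end{thebibliography}
\end{document}
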